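# Exponential growth of bireversible automaton groups with an elementary completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group generated by a bireversible automaton is a cocompact lattice in a totally disconnected locally compact group, built from the action of the dual automaton on its Cayley graph. We prove that if this completion is elementary in the sense of Wesolek, then the automaton group is finite or has exponential growth. No element of infinite order is assumed. The main tool extends Trofimov's theorem on graphs of polynomial growth to a class of locally compact groups of subexponential growth.

## Introduction

Finite automata provided the first groups of intermediate growth [8], and they generate many infinite torsion groups. Neither phenomenon has been observed for *bireversible* automata. This class was introduced in [13] in connection with commensurators of free groups, and it corresponds to lattices in products of two trees [6]. It produces free groups and Kazhdan groups [6], as well as lamplighter groups and affine arithmetic groups [4].

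Godin and Klimann conjectured that an infinite group generated by a bireversible automaton always has an element of infinite order [7]. Klimann proved that such an element forces exponential growth [10], and Francoeur and Mitrofanov showed that it even forces a free subsemigroup [11]. Recently Caprace and Vast gave a criterion, in terms of quotients of the associated lattice, for the existence of such an element [3]. These results exclude infinite groups of polynomial growth. They say nothing about the growth of a torsion group, and it is not known whether a bireversible automaton can generate a group of intermediate growth.

We approach this problem without looking for elements of infinite order. The dual automaton acts on the Cayley graph of the automaton group $G$ (see [13, 5]). Together with $G$ it generates, after taking the closure, a totally disconnected locally compact (t.d.l.c.) group $L$, which we call the *completion* of the automaton. Recall that a t.d.l.c. group is *elementary* if it can be built from profinite and discrete groups by extensions and increasing unions [17].

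**Theorem A.** *Let $G$ be an infinite group generated by a bireversible automaton whose completion is elementary. Then $G$ has exponential growth and contains an infinite locally finite subgroup.*

The theorem applies, for instance, whenever the dual group is virtually solvable. It does not settle the whole problem, since we do not treat non-elementary completions. It shows that a bireversible automaton generating a group of intermediate growth would yield a compactly generated non-elementary t.d.l.c. group of subexponential growth. We know of no such group.

The main step concerns t.d.l.c. groups alone. By the work of Trofimov [16] and Losert [12], a compactly generated t.d.l.c. group of polynomial growth has a compact open normal subgroup. Cornulier showed that this fails for subexponential growth [9]. Theorem 2.1 restores the conclusion for a class of groups whose compact open subgroups are topologically finitely generated. Our counting device goes back to Milnor [15]. The idea of excluding a group from the bireversible class through the automorphisms of its Cayley graph is due to Francoeur [5].

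Section 1 fixes the notation and constructs the completion. Section 2 proves the theorem on t.d.l.c. groups, and Section 3 applies it to automata.

## 1. Preliminaries

A *Mealy automaton* is a tuple $\mathcal A=(Q,X,\tau,\lambda)$, where $Q$ and $X$ are finite sets of states and letters, $\tau\colon Q\times X\to Q$ is the transition function, and $\lambda\colon Q\times X\to X$ is the output function.

**Definition 1.** The automaton is *bireversible* if all the maps $\lambda(q,\cdot)$, all the maps $\tau(\cdot,x)$, and the map $(q,x)\mapsto(\tau(q,x),\lambda(q,x))$ are bijections.

From now on $\mathcal A$ is bireversible. Each state acts as an automorphism of the rooted tree $X^*$ by $q(xv)=\lambda(q,x)\,\tau(q,x)(v)$. These automorphisms generate the *automaton group* $G$. Exchanging states and letters gives the dual automaton, which generates the *dual group*.

All actions are on the left. The *section* $g|_v$ is defined by $g(vw)=g(v)\,g|_v(w)$, so that $(gh)|_v=g|_{h(v)}\,h|_v$. For $y\in X$ define $\sigma_y\colon G\to G$ by $\sigma_y(g)=g|_{g^{-1}(y)}$. Then
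$$\sigma_y(gh)=\sigma_y(g)\,\sigma_{g^{-1}(y)}(h).\tag{1}$$

Let $T\subset G$ consist of the states, their inverses and the identity. Bireversibility gives $\sigma_y(T)=T$. By (1), $\sigma_y(gT)=\sigma_y(g)T$, so $\sigma_y$ maps each finite ball $T^n$ onto itself. It is therefore an automorphism of the Cayley graph of $G$ fixing the vertex $1$.

Let $H=\langle\sigma_y:y\in X\rangle$, and let $G$ act on its Cayley graph by left multiplication. By (1) we have $\sigma_y^{\pm1}G\subset GH$, so $GH$ is a group.

**Definition 2.** The *completion* $L$ of $\mathcal A$ is the closure of $GH$ in the automorphism group of the Cayley graph, for the topology of pointwise convergence.

The closure $K$ of $H$ is compact, and $L=GK$ with $G\cap K=1$. Thus $K$ is the stabilizer of the vertex $1$. It is open in $L$ and topologically finitely generated, and $G$ is a cocompact lattice in $L$. For every open subgroup $O\le L$, the group $G\cap O$ is cocompact in $O$, because the $O$-orbits in the compact space $G\backslash L$ are open and hence closed.

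We now recall what we need about t.d.l.c. groups. We write $A_g=gAg^{-1}$. A t.d.l.c. group is *locally finitely generated* if one, and hence each, of its compact open subgroups is topologically finitely generated. Such a subgroup has finitely many open subgroups of each index, so its open characteristic subgroups form a base at the identity. A group is *locally elliptic* if each compact subset lies in a compact subgroup. The *discrete residual* $\operatorname{Res}(O)$ is the intersection of the open normal subgroups of $O$.

**Proposition 1.1** ([2, Corollary 4.1]). *If $O$ is a compactly generated t.d.l.c. group, then $O/\operatorname{Res}(O)$ has a base at the identity consisting of compact open normal subgroups.*

**Proposition 1.2** ([17]). *Every elementary group $E$ has an ordinal-valued decomposition rank $\xi(E)$. A closed subgroup $E'\le E$ is elementary, and $\xi(E')\le\xi(E)$. If $E$ is nontrivial and compactly generated, then $\xi(\operatorname{Res}(E))<\xi(E)$. A second countable t.d.l.c. group with a solvable open subgroup is elementary.*

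**Definition 3.** A t.d.l.c. group with a compact open subgroup $U$ has *subexponential growth* if $|C^nU/U|^{1/n}\to1$ for every nonempty compact subset $C$.

This property does not depend on $U$, and it passes to open subgroups and to quotients. If $G$ has subexponential growth then so does $L$, since $C^n$ moves the vertex $1$ within a ball of radius $O(n)$.

Finally, for a finite group $S$ and a group $A$, let $S(A)$ be the subgroup of $A$ generated by the values of all laws of $S$. By Birkhoff's theorem, a finitely generated group satisfying the laws of $S$ is a quotient of a subgroup of a finite direct power of $S$. We also use the following consequence of the classification of finite simple groups.

**Proposition 1.3** (see [14]). *For a finite set $\pi$ of primes, there are only finitely many finite simple $\pi$-groups.*

## 2. Chains of compact subgroups

The goal of this section is the following theorem.

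**Theorem 2.1.** *Let $O$ be a compactly generated, locally finitely generated t.d.l.c. group of subexponential growth, and let $\pi$ be a nonempty finite set of primes. Suppose that $O$ has an open normal subgroup in which every compact subset lies in a compact pro-$\pi$ subgroup. Then $O$ has a compact open normal subgroup.*

The hypotheses pass to quotients by closed normal subgroups. We will contradict subexponential growth by means of the following version of Milnor's argument.

**Lemma 2.2.** *Let $U$ be a compact open subgroup of a t.d.l.c. group, and let $\Delta$ be a finite subset. Suppose that for every $n$ there are elements $g_0=1,g_1,\dots,g_n$ and subgroups $U=B_0\le B_1\le\dots\le B_n$ such that*
$$g_{j-1}^{-1}g_j\in\Delta,\qquad U_{g_j}\le B_j,\qquad U_{g_j}\not\le B_{j-1}\qquad(1\le j\le n).$$
*Then the group does not have subexponential growth.*

*Proof.* Choose $a_j\in U_{g_j}\setminus B_{j-1}$, and for $\varepsilon\in\{0,1\}^n$ put $x_\varepsilon=a_n^{\varepsilon_n}\cdots a_1^{\varepsilon_1}$. The coset $x_\varepsilon U$ lies in $B_{n-1}$ exactly when $\varepsilon_n=0$. Cancelling on the left and repeating, we see that the $2^n$ cosets $x_\varepsilon U$ are distinct.

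Write $a_j^{\varepsilon_j}=g_ju_jg_j^{-1}$ with $u_j\in U$. Then
$$g_n^{-1}x_\varepsilon=u_n(g_n^{-1}g_{n-1})\,u_{n-1}\cdots u_1(g_1^{-1}g_0)\in(U\Delta^{-1})^n.$$
Hence $|C^nU/U|\ge2^n$ for the compact set $C=U\Delta^{-1}$. ∎

For the rest of the section, $O$ satisfies the hypotheses of Theorem 2.1 and $M=\operatorname{Res}(O)$. If $N\le M$ is closed and normal in $O$, then $\operatorname{Res}(O/N)=M/N$.

By Proposition 1.1 there are arbitrarily small compact open subgroups $U$ for which $P=UM$ is normal in $O$. We choose one inside the open normal subgroup of the statement, which then contains $P$. Note that $U_gM=P$ for all $g\in O$.

Take a compact symmetric generating set $C$ with $1\in C=UCU$, and a finite symmetric set $\Sigma\ni1$ with $C=\Sigma U$. Then $C^n=\Sigma^nU$, so $O=\langle\Sigma\rangle U$. Put
$$D_r=\langle U_g:g\in\Sigma^r\rangle,\qquad C_r=D_r\cap M.$$
Each $D_r$ is a compact open pro-$\pi$ group. The union of the $D_r$ is the normal closure of $U$. It is open and normal, so it contains $M$ and equals $P$. In particular, $D_r=UC_r$.

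**Lemma 2.3.** *The following are equivalent: $M$ is trivial; $M$ is discrete; $O$ has a compact open normal subgroup.*

*Proof.* The open characteristic subgroups of a compact open normal subgroup are normal in $O$ and have trivial intersection. So the third condition implies the first, which implies the second.

Suppose that $M$ is discrete, and choose $U$ with $U\cap M=1$. Each $U_s$, $s\in\Sigma$, maps isomorphically onto $P/M$. Let $P'/M$ be an open characteristic subgroup of $P/M$ contained in the image of $U'=\bigcap_{s\in\Sigma}U_s$. Then $P'$ is normal in $O$, and $U_s\cap P'=U'\cap P'$ for all $s\in\Sigma$. Therefore $U\cap P'$ is normalized by $\Sigma$ and by $U$. ∎

The next lemma says that subgroups of bounded index in large compact subgroups of $P$ contain any prescribed compact part of $M$.

**Lemma 2.4.** *For all $q,k\ge1$ there is $R\ge q$ with the following property. If $B$ is a subgroup containing $D_R$, then every open subgroup $B'\le B$ of index at most $k$ contains $C_q$.*

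*Proof.* Let $W$ be the intersection of the open subgroups of $U$ of index at most $k$. It is open and normal in $U$. The open subgroups $\langle W_g:g\in\Sigma^R\rangle$ increase to the normal closure of $W$, which contains $M$. By compactness they contain $C_q$ for large $R$. For $g\in\Sigma^R$ we have $[U_g:U_g\cap B']\le k$, and so $W_g\le B'$. ∎

We now treat three types of discrete residual.

**Proposition 2.5.** *If $M$ is abelian, then $M=1$.*

*Proof.* Suppose that $M\ne1$. The group $C_1$ is normalized by $U$ and by $M$, hence by $P$. Put $k=[C_1:C_1\cap U]$, and take $R$ from Lemma 2.4 for $q=1$ and this $k$.

Consider a subgroup $B'\le P$ and elements $h\in O$, $s\in\Sigma$ such that
$$U_h\le B',\qquad U_{hs}\not\le B'.\tag{2}$$
The group $B=\langle B',U_{hs}\rangle$ lies in $B'\,(C_1)_h$, so $[B:B']\le k$. If $B$ contained $(D_R)_h$, then Lemma 2.4 would give $(C_1)_h\le B'$, contradicting (2). Hence $U_{ht}\not\le B$ for some $t\in\Sigma^R$.

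Write $t$ as a word in $\Sigma$ and take its shortest prefix with this property. We obtain $h'$ and $s'\in\Sigma$, with $h's'\in h\Sigma^R$, such that $(B,h',s')$ again satisfies (2).

By Lemma 2.3, $U$ is not normal, so (2) holds for $B'=U$, $h=1$ and some $s$. Iterating the construction gives an increasing chain of subgroups and elements $g_j=h_js_j$ as in Lemma 2.2, with $\Delta=\Sigma^{R+1}$. This contradicts subexponential growth. ∎

For non-abelian $M$, adding one conjugate of $U$ may enlarge a subgroup by an unbounded index. We then follow a chief series instead.

**Lemma 2.6.** *Suppose that $S(M)$ is dense in $M$ for every finite simple $\pi$-group $S$. For every $r\ge1$ there is $R(r)\ge r$ with the following property. Let $N'\trianglelefteq N$ be subgroups normalized by $D_{R(r)}$ such that $N/N'$ satisfies the laws of some finite simple $\pi$-group. If $D_{R(r)}\le UN$, then $D_r\le U_tN'$ for every $t\in\Sigma^r$.*

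*Proof.* As $U_t$ is open and $S(M)$ is dense in $M$, we have $P=U_tS(M)$. Moreover, $S(M)$ is the increasing union of the groups $S(C_q)$. By compactness and Proposition 1.3, there is $q\ge r$ such that
$$D_r\le U_t\,S(C_q)\tag{3}$$
for all $t\in\Sigma^r$ and all finite simple $\pi$-groups $S$.

Let $W$ be an open normal subgroup of $D_q$ contained in every $U_t$, $t\in\Sigma^r$. Let $R=R(r)$ be given by Lemma 2.4 for $q$ and $k=[U:W]$.

If $D_R\le UN$, then $D_R=U(N\cap D_R)$. Hence $W(N\cap D_R)$ has index at most $k$ in $D_R$, and so it contains $C_q$. Every element of $C_q$ is therefore congruent modulo $W$ to an element of $N\cap D_q$. If $N/N'$ satisfies the laws of $S$, it follows that $S(C_q)\le W(N'\cap D_q)$. We conclude by (3). ∎

**Proposition 2.7.** *If $S(M)$ is dense in $M$ for every finite simple $\pi$-group $S$, then $M=1$.*

*Proof.* Suppose that $M\neq1$, and put $R=R(1)$ and $R'=R(R)$. Fix $n$ and let $D=D_{(n+2)R'}$. Choose open normal subgroups
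$$N_0<N_1<\dots<N_m=D$$
of $D$ such that $N_0\le U$ and each $N_i/N_{i-1}$ is a chief factor. Each factor is a direct power of a finite simple $\pi$-group, and so satisfies its laws. For $h\in\Sigma^{(n+1)R'}$ define
$$\rho(h)=\min\{i:(D_R)_h\le U_hN_i\}.$$
We make two observations, both from conjugates of Lemma 2.6.

(a) *If $\rho(h)\le i$, then $U_{hs}N_i=U_hN_i$ for all $s\in\Sigma$.* This is the lemma with $r=1$ and $N=N'=N_i$.

(b) *If $h\in\Sigma^{nR'}$ and $i=\rho(h)\ge1$, then some $h'\in h\Sigma^{R'}$ satisfies $U_{h'}N_i=U_hN_i$ and $\rho(h')>i$.* Otherwise, by (a) and induction on the distance from $h$, we would have $U_{h'}N_i=U_hN_i$ for every $h'\in h\Sigma^{R'}$. This gives $(D_{R'})_h\le U_hN_i$. The lemma with $r=R$ then yields $(D_R)_h\le U_hN_{i-1}$, contrary to the definition of $\rho(h)$.

Since $U$ is not normal, $\rho(1)\ge1$. Start with $h_1=1$ and $i_0=0$, and apply (b) repeatedly. We obtain $h_1,\dots,h_n$ with $h_{j+1}\in h_j\Sigma^{R'}$, and numbers $i_j=\rho(h_j)$, such that
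$$i_j>i_{j-1},\qquad U_{h_j}N_{i_{j-1}}=UN_{i_{j-1}}.$$

Put $B_j=UN_{i_j}$. Then $(D_R)_{h_j}$ is contained in $B_j$ but not in $B_{j-1}$. So there is $g_j\in h_j\Sigma^R$ with $U_{g_j}\le B_j$ and $U_{g_j}\not\le B_{j-1}$. Lemma 2.2, with $\Delta=\Sigma^{2R+R'}$, gives a contradiction. ∎

The last type is excluded by finite generation, with no use of growth.

**Proposition 2.8.** *Let $S$ be a non-abelian finite simple $\pi$-group. Suppose that $M$ satisfies the laws of $S$, and that $S'(M)$ is dense in $M$ for every finite simple $\pi$-group $S'$ of smaller order. Then $M=1$.*

*Proof.* List the composition factors of each proper subgroup of $S$ from top to bottom, and concatenate these lists into $S_1,\dots,S_m$. Put $\Theta(A)=S_m(\cdots S_1(A)\cdots)$. Then $\Theta(A)=1$ for every proper subgroup $A<S$, and $\Theta(M)$ is dense in $M$. By Birkhoff's theorem, $S$ does not satisfy the laws of a smaller group, so $\Theta(S)=S$.

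We first note the following fact.

($*$) *If a finite group $Y$ satisfies the laws of $S$, then $\Theta(Y)$ is a direct power of $S$ and a direct factor of $Y$.*

Indeed, let $Y\le S^n$. Let $Y_1$ be its projection to the coordinates on which it is surjective, and $Y_2$ its projection to the other coordinates. Then $Y_1$ is a direct power of $S$ and $\Theta(Y_2)=1$. Thus $\Theta(Y)=Y_1\times1$ and $Y=Y_1\times Y_2$. The assertion passes to quotients, because direct powers of $S$ have trivial centre.

As in (3), there is $q\ge1$ with $D_1\le U\Theta(C_q)$. By ($*$), the closure of $\Theta(C_q)$ is a Cartesian product of copies of $S$. The group $U$ permutes the factors and contains all but finitely many of them. Let $F$ be the product of the factors not contained in $U$. Then $F\le M$ is a finite direct power of $S$, it is normalized by $U$, and
$$U_{hs}\le U_hF_h\qquad(h\in O,\ s\in\Sigma).\tag{4}$$

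Let $W$ be the intersection of the open subgroups of $U$ of index at most $|F|$, and put $V=W\cap M$. We claim that $V$ centralizes $F_g$ for every $n$ and every $g\in\Sigma^n$.

It suffices to check this in each continuous finite quotient $\bar D$ of $D=D_{n+q}$. We use the same symbols for subgroups and for their images. Let $Y$ be the image of $D\cap M$. By ($*$), $\Theta(Y)$ is a direct product of minimal normal subgroups $A$ of $\bar D$, and $Y=A\times C_Y(A)$ for each of them. Let $p_A\colon Y\to A$ be the projection. Since $[V,F_g]\le\Theta(Y)$, it is enough to prove that $p_A(F_g)\ne1$ implies $p_A(V)=1$.

Choose a sequence $1=h_0,\dots,h_n=g$ with $h_{i-1}^{-1}h_i\in\Sigma$, and let $h=h_l$ be its first term with $p_A(F_h)\ne1$. For $i<l$ the group $F_{h_i}$ centralizes $A$. By (4) we have $U_{h_{i-1}}\le U_{h_i}F_{h_i}$, so the image of $U$ in $\operatorname{Aut}(A)$ lies in that of $U_hF_h$. Hence $U$ normalizes $p_A(F_h)$. This group has at most $|F|$ elements, so $W$ centralizes it.

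The projection of $p_A(F_h)$ to each simple factor of $A$ is trivial or surjective. Moreover, $U_h$ normalizes $p_A(F_h)$, and it permutes the simple factors of $A$ transitively, because $D=U_h(D\cap M)$. All these projections are therefore surjective, and the centralizer of $p_A(F_h)$ in $A$ is trivial. Thus $p_A(V)=1$, which proves the claim.

Now let $Z=\langle F_g:g\in\langle\Sigma\rangle\rangle$, a normal subgroup of $O$ contained in $M$. By (4), $UZ=P$. So $O/\overline Z$ has a compact open normal subgroup, and $\overline Z=M$ by Lemma 2.3.

Finitely many of the groups $F_g$ generate a finite group $Y$ with $\Theta(Y)=Y$, which has trivial centre by ($*$). Hence $Z$ has trivial centre, and the claim gives $Z\cap V=1$. As $V$ is open in $M$, the group $Z$ is discrete and therefore closed. So $M=Z$ is discrete, and Lemma 2.3 gives $M=1$. ∎

*Proof of Theorem 2.1.* By Lemma 2.3 we must show that $M=1$. Suppose not. By Proposition 2.7, there is a finite simple $\pi$-group $S$ such that $S(M)$ is not dense in $M$. Choose $S$ of least order and pass to $O/\overline{S(M)}$.

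The discrete residual of this quotient is nontrivial and satisfies the laws of $S$. If $S$ is cyclic, this contradicts Proposition 2.5. If $S$ is non-abelian, it contradicts Proposition 2.8. ∎

## 3. Applications to bireversible automata

We return to the automaton $\mathcal A$, its group $G$ and its completion $L=GK$.

### 3.1. Compact subgroups of the completion

The next two lemmas hold for every bireversible automaton. They use the faithful action of $G$ on $X^*$.

**Lemma 3.1.** *Every compact open subgroup $V\le L$ has a compact normalizer.*

*Proof.* If $g\in G$ normalizes $V$, then
$$[K:K\cap K_g]\le[K:K\cap V]\,[V:K\cap V].$$
The left side is the size of the $K$-orbit of the vertex $g$. Since $g|_x=\sigma_{g(x)}(g)$, this orbit contains all sections of $g$.

Only finitely many automorphisms of $X^*$ have at most a given number of sections, because there are finitely many automata over $X$ of a given size. Thus $G\cap N_L(V)$ is finite. It is cocompact in the open subgroup $N_L(V)$, which is therefore compact. ∎

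Let $\pi$ be the set of primes not exceeding $\max(2|Q|,|X|)$.

**Lemma 3.2.** *Every compact subgroup of $L$ is a pro-$\pi$ group.*

*Proof.* The group $K$ fixes a vertex in a connected graph of degree at most $2|Q|$, so it is pro-$\pi$. Similarly, every element of finite order in $G\le\operatorname{Aut}(X^*)$ is a $\pi$-element.

Each compact subgroup lies in a compact open subgroup $D$. Let $V\le K$ be an open normal subgroup of $D$, and suppose that $xV\in D/V$ has prime order $\ell\notin\pi$. This element acts by right multiplication on the set $G\backslash L/V$. The cardinality $[K:V]$ of this set is prime to $\ell$, so there is a fixed point $GkV$.

This means that $g=kxvk^{-1}\in G$ for some $v\in V$. The element $g$ lies in the finite group $G\cap D_k$, and its image in $D_k/V_k$ has order $\ell$. This is a contradiction. ∎

### 3.2. Elementary completions

**Lemma 3.3.** *If $L$ is elementary and $G$ is infinite, then $L$ has a non-compact, compactly generated open subgroup $O$ with a locally elliptic open normal subgroup $P$.*

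*Proof.* Consider the closed subgroups of $L$ that have an open normalizer and are not locally elliptic. The group $L$ is one of them. Choose such a subgroup $E$ of least decomposition rank, and a compact open subgroup $U\le L$ normalizing it.

Take a compact set $C\subset E$ that lies in no compact subgroup. Let $E_1$ be generated by $U\cap E$ and the $U$-conjugates of $C$. It is open in $E$, compactly generated, non-compact and normalized by $U$. Put $O=E_1U$ and $N=\operatorname{Res}(E_1)$.

By Proposition 1.2, $\xi(N)<\xi(E)$. Since $U$ normalizes $N$, the group $N$ is locally elliptic. So is $NU$, because the $U$-conjugates of finitely many elements of $N$ generate a subgroup whose closure is compact and normalized by $U$.

Let $P_0$ be the largest normal subgroup of $E_1$ contained in $N(U\cap E_1)$. It is normalized by $U$, and it is open in $E_1$ by Proposition 1.1. The group $U$ acts continuously on the finitely generated discrete group $E_1/P_0$, so the kernel $U_1$ of this action is open. Then $P=P_0U_1$ is open and normal in $O$. It lies in $NU$, so it is locally elliptic. ∎

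*Proof of Theorem A.* Take $O$ and $P$ from Lemma 3.3. Since $O$ is not compact, Lemma 3.1 shows that it has no compact open normal subgroup. On the other hand, $O$ is locally finitely generated, and by Lemma 3.2 its compact subgroups are pro-$\pi$. By Theorem 2.1, $O$ cannot have subexponential growth. Hence $G$ has exponential growth.

By Lemma 3.1 again, $P$ is not compact. Its discrete cocompact subgroup $G\cap P$ is therefore infinite. It is locally finite because $P$ is locally elliptic. ∎

### 3.3. Two criteria in terms of the automaton

We end with two consequences whose statements do not mention the completion.

**Corollary 3.4.** *If the dual group of a bireversible automaton is virtually solvable, then the automaton group is finite or has exponential growth.*

*Proof.* The group
$$\Gamma=\langle Q,X\mid qx=\lambda(q,x)\tau(q,x)\rangle$$
is an exact product of the free groups $F_Q$ and $F_X$. The dual group is the quotient of $F_X$ by the largest normal subgroup of $\Gamma$ that it contains [1, Theorems 3.5 and 3.6]. It therefore acts on $\Gamma/F_X=F_Q$.

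This action descends to $G$, where $y^{-1}$ acts as $\sigma_y$. So $H$ is a quotient of the dual group, and $K$ is virtually solvable. By Proposition 1.2, $L$ is elementary, and Theorem A applies. ∎

**Corollary 3.5.** *Let $G$ be generated by a bireversible automaton. Suppose that $G$ has a locally finite normal subgroup $N$ such that $qN=\tau(q,x)N$ for all $q\in Q$ and $x\in X$. Then $G$ is finite or has exponential growth.*

*Proof.* By (1), every $\sigma_y$ preserves every coset of $N$. Hence $L$ acts on $G/N$, with open kernel $NK$.

A compact subset of $NK$ lies in $F_0K$ for some finite $H$-invariant set $F_0\subset N$. The group $F=\langle F_0\rangle$ is finite, and it is $H$-invariant by (1). The stabilizer in $L$ of the finite set of vertices $F$ is compact and contains $F_0K$. Thus $NK$ is locally elliptic.

If $G$ has subexponential growth, then Theorem 2.1 and Lemma 3.2 give a compact open normal subgroup of $L$. By Lemma 3.1, $L$ is compact, so $G$ is finite. ∎

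No assumption is made on $G/N$ in Corollary 3.5. In particular, it may be a torsion group, where the results of [10, 11] do not apply.
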